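\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Quat}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\JJ}{\mathfrak{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\diff}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Coupled Dirac-Yang-Mills pairs on arbitrary closed spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed spin manifold carries a coupled Dirac-Yang-Mills pair for some Riemannian metric if and only if its dimension is at least three. In dimension five and higher, such metrics exist in every conformal class. Both results hold for $\SU(2)$, and for any other compact structure group, with any representation on which the Lie algebra acts non-trivially. The closed examples of Lindstr\"om and Sobak were confined to $\Sph^1\times\Sph^2$ and certain products with it.
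\end{abstract}

\maketitle

\section{Introduction}

Consider a closed connected Riemannian spin manifold $(M,g)$ of dimension $n\geq1$, with complex spinor bundle $\Sigma$. Fix a compact Lie group $G$, an invariant inner product on its Lie algebra $\g$, and a unitary representation $\chi$ of $G$ on $V$. A connection $\omega$ on a principal $G$-bundle $P\to M$ and a section $\Psi$ of $\Sigma\otimes(P\times_\chi V)$ form a \emph{Dirac-Yang-Mills (DYM) pair} if
\begin{equation}\label{eq-dym}
\diff_\omega^*F_\omega=\JJ[\Psi],\qquad D_\omega\Psi=0,\qquad\text{where}\quad
\JJ[\Psi]=\sum_{k,\alpha}\langle e_k\cdot\Psi,\chi_*(\tau_\alpha)\Psi\rangle\,e^k\otimes\tau_\alpha .
\end{equation}
Here $D_\omega$ is the twisted Dirac operator, and $(e_k)$, $(\tau_\alpha)$ are orthonormal frames of $TM$ and $\mathrm{Ad}(P)$. These pairs are the critical points of $\int_M\frac12|F_\omega|^2+\Re\langle\Psi,D_\omega\Psi\rangle$. A pair is \emph{coupled} if $\JJ[\Psi]\not\equiv0$, that is, if $\omega$ is not a Yang-Mills connection.

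The analysis of \eqref{eq-dym} goes back to Parker \cite{Parker}; see also \cite{Isobe,JKWZ}. Lindstr\"om \cite{L} obtained uncoupled pairs from index theory, and showed that an open and dense set of connections cannot occur in a coupled pair. Coupled pairs on closed manifolds were then found by Lindstr\"om and Sobak \cite{LS}. They reduce \eqref{eq-dym} with $G=\SU(2)$ to ordinary differential equations, and obtain solutions for suitable spherically symmetric metrics on $\Sph^1\times\Sph^2$. They reach higher dimensions by taking products with circles and with manifolds that have parallel spinors. The recent examples of coupled Dirac-harmonic maps in \cite{Bekesi,JZ} also have a circle factor in the domain.

We show that neither symmetry nor any topological assumption is needed, and we determine the exact range of dimensions.

\begin{theorem}\label{thm-main}
Suppose that $\chi_*\neq0$, and let $M$ be a closed connected spin manifold. There is a Riemannian metric on $M$ admitting a smooth coupled DYM pair with structure group $G$ and representation $\chi$ if and only if $\dim M\geq3$.
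\end{theorem}

In higher dimensions the conformal class can be prescribed as well.

\begin{theorem}\label{thm-conformal}
Suppose that $\chi_*\neq0$, and let $(M,g)$ be any closed connected Riemannian spin manifold of dimension $n\geq5$. Then the conformal class of $g$ contains infinitely many pairwise non-proportional metrics, each of which admits a smooth coupled DYM pair with structure group $G$ and representation $\chi$.
\end{theorem}

The orientation and the spin structure are arbitrary, and the pairs live on the trivial bundle. As in \cite{LS}, the metric is part of the solution: we do not decide whether every metric admits a coupled pair. The connections used for the two theorems take values in a one-dimensional subalgebra of $\g$. For $\SU(2)$ in dimensions three and four we also obtain irreducible ones (Proposition \ref{prop-irreducible}).

We outline the proofs. For $n\geq5$ it is enough to solve
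\begin{equation}\label{eq-dm}
(D+ia\cdot)\psi=0,\qquad \diff^*(\rho\,\diff a)=j(\psi)\not\equiv0
\end{equation}
for a real one-form $a$, an untwisted spinor $\psi$ with current $j(\psi)$, and a function $\rho>0$. The second equation forces $j(\psi)$ to be coexact and $\int\langle a,j(\psi)\rangle$ to be positive.
\begin{itemize}
\item In \S\ref{sec-spinors} we solve the first equation subject to these two conditions. We first allow a general Hermitian potential in place of $ia$, and then imitate that potential by a rapidly oscillating one-form.
\item In \S\ref{sec-conformal} we take $\rho$ very large near many small discs on which $\diff a$ vanishes. This forces the solution of the second equation to lie close to $a$, and Schauder's theorem gives an exact solution.
\item In \S\ref{sec-low} we treat $n=3,4$. There the potential is imitated by an oscillating metric, and the gauge field is added by perturbation.
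\end{itemize}

Several ideas come from elsewhere. Conformal changes were used to produce harmonic maps by Eells and Ferreira \cite{EF}, and Yang-Mills connections by Katagiri \cite{Katagiri}. Choosing the spinor first and solving for the potential goes back to Loss and Yau \cite{LY}. The oscillations are modelled on the generation of Lie brackets by averaging \cite{KJ}. The second order effect of a metric perturbation on the Dirac operator of a flat $3$-torus was computed in \cite{DLV}. The link between spinors and divergence-free framings of $3$-manifolds appears in \cite{Lin}; we use it in the opposite direction, starting from Gromov's convex integration \cite{Gromov}.

\section{Currents and the abelian ansatz}

\subsection{Conserved currents}
We use the convention $X\cdot X\cdot=-|X|^2$ and write $(\cdot,\cdot)=\Re\langle\cdot,\cdot\rangle$. For even $n$, let $\gamma$ be the chirality operator, equal to $\pm1$ on $\Sigma^\pm$. Throughout, $p=2m>n$ is a fixed even integer, so that $W^{1,p}$ embeds compactly in $C^0$.

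A real-linear endomorphism $c$ of $\Sigma$ is a \emph{symmetry} if $c^T(X\cdot\psi)=-X\cdot c\psi$ for all $X$ and $\psi$. Examples are $i$ and $\gamma$. The associated current is the one-form
\[
j_c(\psi)(X)=(X\cdot\psi,c\psi),
\]
and we put $j=j_i$. Thus $j(\psi)(X)=-(iX\cdot\psi,\psi)$. If $n$ is even and $c$ preserves chirality, then
\begin{equation}\label{eq-chiral}
j_c(\psi)(X)=2(X\cdot\psi^+,c\psi^-).
\end{equation}
Let $c$ be a parallel symmetry and $B$ a symmetric endomorphism with $c^TB=-Bc$. Then $(e_k\cdot\psi,c\nabla_k\psi)=(c\psi,e_k\cdot\nabla_k\psi)$, and $c^TB$ is skew. Hence
\begin{equation}\label{eq-div}
\operatorname{div}j_c(\psi)=2(D\psi,c\psi)=2((D+B)\psi,c\psi).
\end{equation}

This already gives the negative part of Theorem \ref{thm-main}.

\begin{proposition}\label{prop-none}
If $n\leq2$, every DYM pair on every principal bundle over $M$ is uncoupled.
\end{proposition}

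\begin{proof}
For $n=1$ we have $F_\omega=0$. Let $n=2$, and let $\tau$ be a section of $\mathrm{Ad}(P)$ whose covariant derivative vanishes at $x$. The endomorphism $c=e_1e_2\,\chi_*(\tau)$ of the twisted spinor bundle is symmetric and anticommutes with Clifford multiplication, so it is a symmetry. Its current is $\pm{*}\langle\JJ[\Psi],\tau\rangle$. The computation \eqref{eq-div} applies at $x$ and gives $\diff_\omega\JJ[\Psi]=0$. Therefore $\int|\JJ[\Psi]|^2=\int\langle F_\omega,\diff_\omega\JJ[\Psi]\rangle=0$.
\end{proof}

\subsection{The ansatz}

\begin{lemma}\label{lem-ansatz}
Let $(a,\psi,\rho)$ be a smooth solution of \eqref{eq-dm}, where $\rho=e^{(n-4)u}$ for a smooth function $u$. If $\chi_*\neq0$, then $(M,e^{2u}g)$ admits a coupled DYM pair on the trivial $G$-bundle.
\end{lemma}

\begin{proof}
Replace $(g,\psi)$ by $(e^{2u}g,e^{-(n-1)u/2}\psi)$. This preserves the Dirac equation and the integrals $\int(i\alpha\cdot\psi,\psi)$ for one-forms $\alpha$. It inserts the factor $e^{(n-4)u}$ into $\int\langle\diff a,\diff\alpha\rangle$. We may therefore assume that $u=0$.

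Choose a maximal abelian subalgebra $\mathfrak t\subset\g$ and a unit weight vector $v\in V$ of non-zero weight. Write $\chi_*(\tau)v=i\langle\zeta,\tau\rangle v$ for $\tau\in\mathfrak t$, where $0\neq\zeta\in\mathfrak t$. For $\tau\in\mathfrak t^\perp=[\mathfrak t,\g]$ we have $\chi_*(\tau)v\perp v$. Put $\omega=|\zeta|^{-2}a\otimes\zeta$ and $\Psi=|\zeta|^{-1}\psi\otimes v$. Then $D_\omega\Psi=0$ and $\JJ[\Psi]=|\zeta|^{-2}j(\psi)\otimes\zeta=\diff_\omega^*F_\omega$.
\end{proof}

\subsection{Two general tools}
A zero of a $C^1$ map between Banach spaces is \emph{regular} if the differential there is surjective with finite-dimensional kernel. Regular zeros \emph{persist}: if a sequence of maps converges to the given map in $C^1$ near the zero, then all but finitely many have regular zeros, converging to the given one. This follows from the contraction principle on an affine complement of the kernel. On that complement the nearby zero is unique and depends continuously on the map.

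\begin{lemma}[Gromov]\label{lem-gromov}
Let $n\geq3$ and $q\in\{1,n\}$, and let $Z\subset M$ be finite. Let $\Omega_1,\dots,\Omega_q$ be smooth $(n-1)$-forms that are closed near $Z$ and pointwise linearly independent on $M\setminus Z$. Then this tuple is homotopic, through such tuples and without change near $Z$, to a tuple of exact forms.
\end{lemma}

\begin{proof}
Open ample first order relations satisfy the relative $h$-principle; see \cite[\S2.4.3]{Gromov} or \cite[Theorem 18.4.1]{EM}. On $M\setminus Z$, consider the relation that $\diff\beta_1,\dots,\diff\beta_q$ be independent, for $(n-2)$-forms $\beta_\mu$. The $\Omega_\mu$ define a formal solution that is holonomic near $Z$.

To check ampleness, identify $(n-1)$-forms with vectors. In the principal direction of a covector $\xi$, each of the $q$ vectors moves freely parallel to $\ker\xi$. For $q=1$ the admissible set omits at most one point of $\R^{n-1}$. For $q=n$ it is empty or affinely equivalent to $\R^{n-1}\times\GL(n-1,\R)$. As $n-1\geq2$, the convex hull of each component is the whole space.
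\end{proof}

\section{Harmonic spinors with coexact current}\label{sec-spinors}

In this section and the next, $n\geq5$ and $g$ is fixed. Let $\EE$ be the real bundle of Hermitian endomorphisms of $\Sigma$, required to anticommute with $\gamma$ if $n$ is even. Clifford multiplication identifies
\[
\EE=\bigoplus_{k\geq1}\EE_k,\qquad \EE_k=i^k\Lambda^{2k-1}T^*M ,
\]
and we write $B=\sum B_k$ accordingly. Put $\kk=\R i$ for odd $n$, and $\kk=\R i\oplus\R\gamma$ for even $n$. Let $\pi$ be the $L^2$-projection onto the space $\mathcal H$ of harmonic one-forms. Define the smooth map
\[
\FF:L^p(\EE)\times W^{1,p}(\Sigma)\times\kk\to L^p(\Sigma)\times\mathcal H,\qquad
\FF(B,\psi,s)=\big((D+B+s)\psi,\ \pi j(\psi)\big).
\]
The variable $s$ only serves to make the differential surjective. Indeed, suppose that $\FF(B,\psi,s)=0$ with $\psi\not\equiv0$. Integrating \eqref{eq-div} with $c=s$ gives $s=0$. Then \eqref{eq-div} with $c=i$ shows that $j(\psi)$ is coclosed, hence coexact.

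Set
\[
W(B,\psi)=-\sum_kk\int_M(B_k\psi,\psi),\qquad\text{so that}\qquad W(ia,\psi)=\int_M\langle a,j(\psi)\rangle .
\]
A smooth family $B(t)$ of smooth sections of $\EE$, with finitely many real parameters $t$, is \emph{good} if the map $(t,\psi,s)\mapsto\FF(B(t),\psi,s)$ has a regular zero at which $W>0$. This map is Fredholm, so regularity amounts to surjectivity.

\begin{proposition}\label{prop-good}
There is a good family of the form $B(t)=ia(t)$ with real one-forms $a(t)$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Choosing the spinor}
Call $\sigma\in\Sigma_x$ \emph{full} if $\sigma\neq0$ for odd $n$, and if both $\sigma^\pm\neq0$ for even $n$. For full $\sigma$,
\begin{equation}\label{eq-full}
\EE_x\sigma=(\kk\sigma)^\perp .
\end{equation}
Indeed, for even $n$, a spinor $\phi$ is orthogonal to $\EE_x\sigma$ exactly when $\phi^+\otimes(\sigma^-)^*+\sigma^+\otimes(\phi^-)^*=0$. This means that $\phi^+=z\sigma^+$ and $\phi^-=-\bar z\sigma^-$ for some $z\in\C$, that is, $\phi\in\kk\sigma$. For odd $n$ the condition is $\phi\otimes\sigma^*+\sigma\otimes\phi^*=0$, that is, $\phi\in i\R\sigma$.

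In particular, the spaces $\{C\in\EE_x:C\sigma=0\}$ form a vector bundle over the full spinors. Fix $x_0\in M$. Let $\mathcal O$ be the set of full $\sigma\in\Sigma_{x_0}$ for which some $C$ satisfies $C\sigma=0$ and $\sum k(C_k\sigma,\sigma)\neq0$. It is an open cone.

For each unit vector $e_1$ at $x_0$, the set $\mathcal O$ contains a spinor with $ie_1\sigma=-\sigma$. To see this, note that the involutions $ie_1$ and $ie_2e_3$ commute. After exchanging $e_2$ and $e_3$ if necessary, we can take $\sigma\neq0$ with $ie_1\sigma=-\sigma$ and $ie_2e_3\sigma=\sigma$. This spinor is full, and $C=ie_1+e_1e_2e_3$ satisfies $C\sigma=0$ and $\sum k(C_k\sigma,\sigma)=|\sigma|^2$.

\begin{lemma}\label{lem-spinor}
There is a smooth, everywhere full spinor $\psi$ with $\psi(x_0)\in\mathcal O$ such that $j_c(\psi)$ is coexact for all $c\in\kk$.
\end{lemma}

\begin{proof}
\emph{Odd $n$.} For a nowhere vanishing vector field $X$, let $\Sigma_X=\ker(iX\cdot+|X|)$. This bundle has real rank $2^{(n-1)/2}$, and its sections satisfy $j(\psi)=|\psi|^2X^\flat/|X|$.

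For some $X$ it has a nowhere vanishing section. If $n\geq7$, any $X$ will do because the rank exceeds $n$, and $X$ exists because the Euler characteristic is zero. If $n=5$, take a nowhere vanishing section $\psi$ of $\Sigma$, which has real rank $8$. Since $\mathbf{Spin}(5)=\mathbf{Sp}(2)$ is transitive on unit spinors, $X=j(\psi)^\sharp$ vanishes nowhere and $\psi\in\Sigma_X$.

A homotopy of $X$ does not change the isomorphism class of $\Sigma_X$. By Lemma \ref{lem-gromov} we may thus assume that $X^\flat$ is coexact. Take a section of $\Sigma_X$ with $|\psi|^2=|X|$, and rotate it within $\Sigma_X$ near $x_0$ to achieve $\psi(x_0)\in\mathcal O$.

\emph{Even $n$.} The bundles $\Sigma^\pm$ have real rank $2^{n/2}>n$. Fix $\sigma\in\mathcal O$ and a nowhere vanishing $\psi^+$ with $\psi^+(x_0)=\sigma^+$. Let $\mathcal N$ be the space of smooth sections of $\Sigma^-$ that are $L^2$-orthogonal to $w\cdot\psi^+$ for all closed complex one-forms $w$. By \eqref{eq-chiral}, both currents of $\psi^++\psi^-$ are coexact for $\psi^-\in\mathcal N$.

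We claim that $\mathcal N$ spans every fibre. The operator $Lf=\diff f\cdot\psi^+$ on complex functions has injective symbol. Up to a smoothing operator of finite rank, the orthogonal projection $\Pi$ onto the closure of $\mathcal N$ is $1-L(L^*L)^{-1}L^*$. So $\Pi$ is pseudodifferential of order zero, and its principal symbol at $\xi$ projects onto $(\C\,\xi\cdot\psi^+)^\perp$. This symbol is the limit of $e^{-i\Lambda f}\Pi e^{i\Lambda f}$ at $x$ as $\Lambda\to\infty$, where $\diff f_x=\xi$. Hence the values of $\mathcal N$ at $x$ contain all these complex hyperplanes. The spinors $\xi\cdot\psi^+(x)$ fill a real $n$-dimensional space, so the hyperplanes are not all equal. This proves the claim.

By compactness, a finite-dimensional subspace of $\mathcal N$ spans every fibre. By Sard's theorem almost all its elements vanish nowhere. Choose such an element $\psi^-$ with $\psi^-(x_0)$ close to $\sigma^-$.
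\end{proof}

\subsection{Choosing the potential}

\begin{lemma}\label{lem-good}
There is a good family.
\end{lemma}

\begin{proof}
Take $\psi$ from Lemma \ref{lem-spinor}. By \eqref{eq-div} and \eqref{eq-full} there is a smooth $B$ with $B\psi=-D\psi$. Thus $\FF(B,\psi,0)=0$. Since $\psi(x_0)\in\mathcal O$, there is a section $C$ supported near $x_0$ with $C\psi=0$ and $W(C,\psi)\neq0$. Adding a multiple of $C$ to $B$, we arrange that $W(B,\psi)>0$.

The partial differential of $\FF$ in $(\psi,s)$ is Fredholm. It therefore suffices to show that a pair $(\phi,h)\in L^{p'}(\Sigma)\times\mathcal H$ is zero if it annihilates the images of all smooth variations of $(B,\psi,s)$. Finitely many variations of $B$ then span the cokernel.

Varying $\psi$ gives $(D+B)\phi=2ih\cdot\psi$, so $\phi$ is smooth. Varying $B$ and using \eqref{eq-full} gives $\phi=(iu+v\gamma)\psi$ with smooth real functions $u,v$; the terms with $v$ are absent for odd $n$. With $\beta=\diff u-2h$, the equation for $\phi$ becomes
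\[
i\beta\cdot\psi+\diff v\cdot\gamma\psi=0 .
\]
For odd $n$ this gives $\beta=0$. For even $n$, the closed form $w=\diff v+i\beta$ satisfies $w\cdot\psi^+=0$. Multiplying again by $w$ gives $|\beta|=|\diff v|$. Applying $D$ instead gives
\[
(\diff^*w)\psi^+=2\nabla_w\psi^++w\cdot D\psi^+ .
\]
As $\psi^+$ has no zeros, it follows that $|\Delta v|\leq C|\diff v|$ for a constant $C$. By the strong maximum principle $v$ is constant, and again $\beta=0$.

In both cases $h$ is exact, so $h=0$ and $u$ is constant. Varying $s$ now gives $\phi=0$.
\end{proof}

\subsection{Removing the terms of higher degree}

\begin{proof}[Proof of Proposition \ref{prop-good}]
Let $B(t)$ be a good family with regular zero $(t_0,\psi_0,0)$, and suppose that its highest component is $B_{k+1}(t)$ with $k\geq1$. By a partition of unity, this component is a finite sum of terms
\[
R=i^{k+1}f\,e_1e_2\cdots e_{2k+1}.
\]
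Here $f=f(t,x)$ is supported in a fixed compact subset of a chart, and the coframe $(e^l)$ is the Gram-Schmidt orthonormalization of $(\diff x^l)$, for a suitable ordering of the coordinates. We show that one such term can be replaced by a term in $\EE_1+\EE_k$ so that the family remains good. Starting from Lemma \ref{lem-good}, finitely many replacements then prove the proposition.

Let $\xi=\ell e_1$ denote Clifford multiplication by $\diff x^1$. Take a cut-off function $\eta$ in the chart with $\eta f=f$, and put
\[
Q_1=i\eta\ell\,e_2\in\EE_1,\qquad Q_2=i^kf\,e_3\cdots e_{2k+1}\in\EE_k,\qquad Q(y)=Q_1\cos y+Q_2\sin y .
\]
The endomorphisms $\xi,Q_1,Q_2$ anticommute pairwise, and $Q_1\xi^{-1}Q_2=-Q_2\xi^{-1}Q_1=R$. Define
\[
U_1(y)=\xi^{-1}(Q_2\cos y-Q_1\sin y).
\]
Then $\xi\,\partial_yU_1=-Q$, and
\begin{equation}\label{eq-mean}
\cos y\,Q_1U_1(y)\quad\text{and}\quad\sin y\,Q_2U_1(y)\quad\text{both have mean }\tfrac12R\text{ in }y.
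\end{equation}
So there is a periodic $U_2(y)$ of mean zero with $\xi\,\partial_yU_2=R-QU_1$. For large $\Lambda$, set
\[
B^\Lambda=B-R+\Lambda^{1/2}Q(\Lambda x^1),\qquad
U=1+\Lambda^{-1/2}U_1(\Lambda x^1)+\Lambda^{-1}U_2(\Lambda x^1).
\]
As operators from $W^{1,p}$ to $L^p$,
\begin{align*}
(D+B^\Lambda+s)U&=D+B-R+s+\Lambda^{1/2}(\xi\,\partial_yU_1+Q)+(\xi\,\partial_yU_2+QU_1)+O(\Lambda^{-1/2})\\
&=D+B+s+O(\Lambda^{-1/2}).
\end{align*}
This holds locally uniformly in $(t,s)$, together with first derivatives. Also $U\to1$ and $\partial_tU\to0$ uniformly. Hence $\FF(B^\Lambda(t),U\psi,s)$ converges to $\FF(B(t),\psi,s)$ in $C^1$ near $(t_0,\psi_0,0)$. It therefore has regular zeros $(t_\Lambda,\psi_\Lambda,0)\to(t_0,\psi_0,0)$. Since $U$ is smooth and invertible, $(t_\Lambda,U\psi_\Lambda,0)$ is a regular zero for the family $B^\Lambda$.

It remains to check the sign of $W$. We have
\begin{align*}
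\Lambda^{1/2}\int\cos(\Lambda x^1)(Q_1U\psi_\Lambda,U\psi_\Lambda)
&=\Lambda^{1/2}\int\cos(\Lambda x^1)(Q_1\psi_\Lambda,\psi_\Lambda)\\
&\quad+2\int\cos(\Lambda x^1)(Q_1U_1\psi_\Lambda,\psi_\Lambda)+O(\Lambda^{-1/2}).
\end{align*}
The first term on the right is $O(\Lambda^{-1/2})$ after one integration by parts. By \eqref{eq-mean}, the second tends to $\int(R\psi_0,\psi_0)$. The term with $Q_2\sin(\Lambda x^1)$ has the same limit. These two terms enter $W$ with weights $1$ and $k$, while $R$ entered with weight $k+1$. Thus $W(B^\Lambda(t_\Lambda),U\psi_\Lambda)\to W(B(t_0),\psi_0)>0$.
\end{proof}

\section{Construction of the conformal factor}\label{sec-conformal}

In this section we prove Theorem \ref{thm-conformal}.

\subsection{Generic curvature}
Call a smooth one-form $a$ \emph{generic} if $\diff a$ has maximal rank almost everywhere and the set $\{\diff a\wedge\diff a\neq0\}$ is connected. The two-forms of rank $2l$ have codimension $\binom{n-2l}{2}$, which is at least $3$ for $l\leq1$. By Thom's transversality theorem, generic forms are therefore $C^\infty$-dense.

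\begin{lemma}\label{lem-diffeo}
There is a good family of the form $i\Phi_\tau^*a$, where $a$ is generic and $\Phi_\tau$ is a smooth finite-dimensional family of diffeomorphisms of $M$.
\end{lemma}

\begin{proof}
At a smooth zero $(ia,\psi,0)$ of $\FF$, let $\mathcal C(a,\psi)$ be the annihilator of the image of $\partial_{(\psi,s)}\FF$. It is the finite-dimensional space of pairs $z=(\phi,h)$ satisfying
\begin{equation}\label{eq-coker}
(D+ia\cdot)\phi=2ih\cdot\psi,\qquad \int(c\psi,\phi)=0\quad(c\in\kk).
\end{equation}
Define the vector field $Y_z$ by $\alpha(Y_z)=(i\alpha\cdot\psi,\phi)$. A variation $\alpha$ of $a$ pairs with $z$ to give $\int\alpha(Y_z)$. This vanishes for $\alpha=\diff u$, since that variation has the same image as the variation $iu\psi$ of $\psi$. By Cartan's formula, $z$ annihilates all Lie derivatives $\mathcal L_Xa$ only if $\iota_{Y_z}\diff a\equiv0$.

Take $a(t)$ from Proposition \ref{prop-good}, with regular zero $(t_0,\psi_0,0)$. Then $z\mapsto Y_z$ is injective on $\mathcal C_0=\mathcal C(a(t_0),\psi_0)$. We can thus choose, one after another, finitely many distinct points $x_l$ and two-forms $F_l$ at $x_l$ such that only $z=0$ in $\mathcal C_0$ satisfies $\iota_{Y_z(x_l)}F_l=0$ for all $l$.

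By cutting off linear forms in shrinking balls, choose smooth $\alpha_\nu\to0$ in $C^0$ with $\diff(a(t_0)+\alpha_\nu)=F_l$ at each $x_l$. Persistence gives $(t_\nu,\psi_\nu)\to(t_0,\psi_0)$ such that $a_\nu=a(t_\nu)+\alpha_\nu$ satisfies $\FF(ia_\nu,\psi_\nu,0)=0$ and $W(ia_\nu,\psi_\nu)>0$. Moreover $\diff a_\nu(x_l)\to F_l$.

Suppose that for infinitely many $\nu$ some $z_\nu=(\phi_\nu,h_\nu)\in\mathcal C(a_\nu,\psi_\nu)$ has $\|\phi_\nu\|_{L^p}+|h_\nu|=1$ and $\iota_{Y_{z_\nu}}\diff a_\nu\equiv0$. By \eqref{eq-coker}, $\phi_\nu$ is bounded in $W^{1,p}$. A subsequence of $z_\nu$ then converges uniformly to a non-zero $z\in\mathcal C_0$ with $\iota_{Y_z(x_l)}F_l=0$ for all $l$, which is impossible.

So for some large $\nu$, finitely many variations $\mathcal L_{X_l}a_\nu$ span the cokernel. Let $\Phi_\tau$ be the time-one flow of $\sum\tau_lX_l$. The family $i\Phi_\tau^*a_\nu$ is good. By persistence it remains good when $a_\nu$ is replaced by a nearby generic form.
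\end{proof}

\subsection{Weights that determine the curvature}

\begin{lemma}\label{lem-weights}
Let $a$ be generic. There are smooth functions $\beta_N\geq1$ with $\max\beta_N\to\infty$, and smooth one-forms $a_N\to a$ in $W^{1,p}$, with the following properties.
\begin{enumerate}
\item[(i)] $\diff a_N=0$ wherever $\beta_N\neq1$.
\item[(ii)] If, along a subsequence, $b_N\rightharpoonup b$ in $W^{1,p}$ and $\int\beta_N|\diff b_N|^2$ is bounded, then $\diff b$ is a constant multiple of $\diff a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F=\diff a$. By Darboux's theorem, the open set where $F$ has maximal rank is covered by countably many charts in which $F$ has constant coefficients. An \emph{isotropic disc} is a closed round two-disc in one of these charts on which $F$ restricts to zero. Translates of isotropic discs are isotropic. Since $n\geq5$, almost every small translate of a disc misses any given finite union of discs. We can thus choose pairwise disjoint isotropic discs $S_1,S_2,\dots$ that are dense among the isotropic discs of each chart.

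Fix $N$. For each $l\leq N$, take affine coordinates $(x,y)\in\R^2\times\R^{n-2}$ with $S_l=\{|x|\leq1,\ y=0\}$. As $F$ has no $\diff x^1\wedge\diff x^2$ term, $F=\diff\lambda$ for a one-form $\lambda$ whose coefficients are linear in $y$. Subtract from $a$ the form
\[
\eta_1(x)\,\eta_2(y/\delta)\,\lambda ,
\]
where $\eta_1,\eta_2$ are cut-off functions equal to $1$ near the closed unit balls. If $\eta_1$ is supported close to the unit disc and $\delta$ is small, these $N$ forms have disjoint supports. As $\delta\to0$ they are bounded in $C^1$, and the volume of their supports tends to zero. For small $\delta=\delta_N<1/N$, the resulting form $a_N$ is therefore within $1/N$ of $a$ in $W^{1,p}$. It is closed near each tube $\{|x|\leq1,\ |y|\leq\delta_N\}$. Choose $\beta_N\geq1$ satisfying (i), with $\beta_N\geq N\delta_N^{2-n}$ on these tubes.

To prove (ii), fix $l$. By Stokes' theorem and the Cauchy-Schwarz inequality, the average of $\int_{\partial S_l+y}b_N$ over $|y|\leq\delta_N$ is $O(N^{-1/2})$. Since $b_N\to b$ uniformly, $\int_{\partial S_l}b=0$. By density the same holds for every isotropic disc.

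In a chart, let $b'$ be a mollification of $b$. It inherits this property, so at each point $\diff b'(X,Y)=0$ whenever $F(X,Y)=0$. Thus $\iota_X\diff b'$ is a multiple of $\iota_XF$ for every $X$, and by linearity $\diff b'$ is pointwise a multiple of $F$. In the limit, $\diff b=fF$ almost everywhere on $M$.

On the connected open set $\{F\wedge F\neq0\}$, which has full measure, $f$ is locally integrable and $\diff f\wedge F=0$ in the sense of distributions. There, wedging with $F$ is an injective bundle map on one-forms. Hence $f$ is constant.
\end{proof}

\subsection{The fixed point argument}

\begin{proof}[Proof of Theorem \ref{thm-conformal}]
Take $a$ and $\Phi_\tau$ from Lemma \ref{lem-diffeo}, and $\beta_N$ and $a_N$ from Lemma \ref{lem-weights}. Let $\mathcal B$ be a small closed ball about $0$ in $L^p(T^*M)$. The implicit function theorem gives continuous maps $b\mapsto\tau(b)$ and $b\mapsto\psi_b\in W^{1,p}$ on $\mathcal B$, with $\tau(b)$ in a compact set, for which
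\begin{equation}\label{eq-ift}
\FF\big(i(a_b+b),\psi_b,0\big)=0,\qquad \|j_b\|_{W^{1,p}}\leq C,\qquad\int\langle a_b,j_b\rangle\geq C^{-1}.
\end{equation}
Here $a_b=\Phi_{\tau(b)}^*a$, and $j_b=j(\psi_b)$ is coexact. From now on $N$ is large, and constants $C$ are independent of $N$ and $b$.

\emph{Step 1: a convex energy.} Embed $M$ in a Euclidean space. For small $r>0$, let $K$ be the integral operator with the smooth symmetric kernel
\[
k(x,y)=r^{-n}\big(1+r^{-2}|x-y|^2\big)^{-n}.
\]
Uniformly in $r$, we have $\int k(x,y)\,\diff y\leq C$ and $|\nabla_xk|\leq Ck/r$, and $k\geq C^{-1}r^{-n}$ when $y\in B_r(x)$. In particular $K$ is uniformly bounded on $L^m$. Put $\beta=\beta_N\circ\Phi_{\tau(b)}$, and choose $r=r_N$ so small that $|\nabla\beta|\leq1/r$ for all $b$. Define
\[
I(A)=\int\beta|\diff A|^2+\frac1m\int\big(K|\diff A|^2\big)^m .
\]

Let $T_N(b)$ be the minimizer of $u\mapsto I(a_b+u)$ among the coexact $u\in W^{1,2}$ with $\int\langle u,j_b\rangle=0$. It exists and is unique, because this functional is continuous, coercive and strictly convex. Since $j_b$ is orthogonal to closed forms, $A=a_b+T_N(b)$ minimizes $I$ among all $W^{1,2}$ forms with $\int\langle A,j_b\rangle=\int\langle a_b,j_b\rangle$. Therefore
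\begin{equation}\label{eq-el}
\diff^*(\rho\,\diff A)=\mu j_b,\qquad \rho=\beta+K\big((K|\diff A|^2)^{m-1}\big),
\end{equation}
for some $\mu\in\R$. The function $\rho$ is smooth, with $\rho\geq1$ and $|\nabla\rho|\leq C\rho/r$.

\emph{Step 2: uniform bounds.} A multiple of $\Phi_{\tau(b)}^*a_N$, with factor tending to $1$ uniformly in $b$, satisfies the constraint. By Lemma \ref{lem-weights}(i) and $p=2m$, this gives $I(A)\leq C$. Testing \eqref{eq-el} with $A$, we get
\begin{equation}\label{eq-mu}
\mu\int\langle a_b,j_b\rangle=\int\rho|\diff A|^2\leq mI(A)\leq C .
\end{equation}
Since $j_b$ is coexact, we also have
\begin{equation}\label{eq-lower}
C^{-1}\leq\int\langle A,j_b\rangle\leq C\|\diff A\|_{L^2}.
\end{equation}
Thus $0<\mu\leq C$.

By \eqref{eq-el}, the form $F=\diff A$ satisfies $|(\diff+\diff^*)F|\leq Cr^{-1}|F|+C$. Rescale $B_r(x)$ to unit size. Finitely many applications of the interior $L^q$ estimates for $\diff+\diff^*$ and the Sobolev inequality give
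\[
|F(x)|^2\leq Cr^{-n}\int_{B_r(x)}|F|^2+C\leq C\big(K|F|^2\big)(x)+C .
\]
Raising this to the power $m$ and using $I(A)\leq C$, we find $\|F\|_{L^p}\leq C$. As $T_N(b)$ is coexact,
\begin{equation}\label{eq-bound}
\|T_N(b)\|_{W^{1,p}}\leq C .
\end{equation}

So $T_N:\mathcal B\to L^p$ has relatively compact image. It is also continuous. Indeed, if $b_\nu\to b$, the minimizer $A$ for $b$ satisfies the constraint for $b_\nu$ after multiplication by a factor tending to $1$. By weak lower semicontinuity, every weak limit of $T_N(b_\nu)$ is then a minimizer for $b$, and so equals $T_N(b)$.

\emph{Step 3: $T_N(\mathcal B)\subset\mathcal B$ for large $N$.} Suppose not. By \eqref{eq-ift} and \eqref{eq-bound}, there are $b_N\in\mathcal B$ such that, along a subsequence,
\[
\tau(b_N)\to\tau,\qquad j_{b_N}\to j_\infty\text{ uniformly},\qquad T_N(b_N)\rightharpoonup u\neq0\text{ in }W^{1,p}.
\]
Pull the minimizers $A$ back by $\Phi_{\tau(b_N)}^{-1}$ and apply Lemma \ref{lem-weights}(ii). It follows that $u-\kappa\,\Phi_\tau^*a$ is closed for some constant $\kappa$. The form $j_\infty$ is coexact and orthogonal to $u$, whereas $\int\langle\Phi_\tau^*a,j_\infty\rangle>0$. Hence $\kappa=0$. Then $u$ is both closed and coexact, so $u=0$, a contradiction.

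\emph{Step 4: conclusion.} By Schauder's theorem, $T_N$ has a fixed point $b$. By \eqref{eq-ift} and \eqref{eq-el}, the triple $(a_b+b,\sqrt\mu\,\psi_b,\rho)$ solves \eqref{eq-dm}. Here $b$ and $\psi_b$ lie in $W^{1,p}$, $\diff^*b=0$, and $\rho$ is smooth. Elliptic bootstrapping shows that the solution is smooth. Lemma \ref{lem-ansatz} now gives a coupled DYM pair for the metric $\rho^{2/(n-4)}g$.

Finally, \eqref{eq-mu} and \eqref{eq-lower} give $\min\rho\leq C$, while $\max\rho\geq\max\beta_N\to\infty$. Infinitely many of these metrics are therefore pairwise non-proportional.
\end{proof}

\section{Dimensions three and four}\label{sec-low}

In view of Proposition \ref{prop-none}, Lemma \ref{lem-ansatz} and Theorem \ref{thm-conformal}, the next statement completes the proof of Theorem \ref{thm-main}.

\begin{proposition}\label{prop-low}
If $n\in\{3,4\}$, then \eqref{eq-dm} has a smooth solution with $\rho\equiv1$ for some metric on $M$.
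\end{proposition}

We prove it in \S\S\ref{sub-frames}--\ref{sub-gauge}.

\subsection{Frames of currents}\label{sub-frames}
In these dimensions $\Sigma$ carries a parallel action of $\Quat$ that extends its complex structure and commutes with Clifford multiplication. Put $\qq=\operatorname{Im}\Quat$ for $n=3$, and $\qq=\operatorname{Im}\Quat\oplus\R\gamma$ for $n=4$. Let $c_1,c_2,c_3$ be an orthonormal basis of $\operatorname{Im}\Quat$, and $c_4=\gamma$. Each $c\in\qq$ is a symmetry, and \eqref{eq-div} holds when $B$ is Clifford multiplication by a real three-form.

We have $|c\sigma|=|c||\sigma|$, $|B\sigma|=|B||\sigma|$ and $(B\sigma,c\sigma)=0$. Counting dimensions gives the orthogonal decomposition
\begin{equation}\label{eq-split}
\Sigma_x=\Lambda^3T_x^*M\cdot\sigma\oplus\qq\sigma\qquad(\sigma\neq0).
\end{equation}
If $\sigma$ is full, in the sense of \S\ref{sec-spinors}, then the $n$ currents $j_{c_\mu}(\sigma)$ are linearly independent. For $n=3$ this holds because $X\mapsto X\cdot\sigma$ and $c\mapsto c\sigma$ are isomorphisms onto $\sigma^\perp$. For $n=4$ it follows from \eqref{eq-chiral}, because $X\mapsto X\cdot\sigma^+$ and $c\mapsto c\sigma^-$ are isomorphisms onto $\Sigma_x^-$.

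To vary the metric, let $\theta$ be an automorphism of $TM$ homotopic to the identity. We identify the spinor bundle of $g_\theta=g(\theta\cdot,\theta\cdot)$ with $\Sigma$ by means of $\theta$, so that $X$ acts as $\theta X$ did before. Let $D_\theta$ be the Dirac operator of $g_\theta$. Put $\Omega_\mu(\theta,\psi)=*j_{c_\mu}(\psi)$, computed for $g_\theta$. Then, pointwise,
\begin{equation}\label{eq-omega}
\Omega_\mu(\theta,\psi)=\theta^*\Omega_\mu(1,\psi).
\end{equation}
The group $\GL^+(n,\R)$ acts simply transitively on the bases of $\Lambda^{n-1}\R^n$ of a given orientation. So, wherever $\psi$ is full, the forms $\Omega_\mu$ can be varied freely by varying $\theta$.

Fix closed one-forms $h_l$ representing a basis of $H^1(M;\R)$. For a three-form $B$, acting through $g_\theta$, and for $\psi\in W^{1,p}$ and $s\in\qq$, put
\[
\GG(\theta,B,\psi,s)=\Big((D_\theta+B+s)\psi,\ \Big(\int h_l\wedge\Omega_\mu(\theta,\psi)\Big)_{l,\mu}\Big).
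\]
As before, a zero with $\psi\not\equiv0$ has $s=0$, and then all $\Omega_\mu$ are exact.

\begin{lemma}\label{lem-relaxed}
There is a smooth finite-dimensional family $(\theta(t),B(t))$ such that the map $(t,\psi,s)\mapsto\GG(\theta(t),B(t),\psi,s)$ has a regular zero at which $\psi$ is somewhere full.
\end{lemma}

\begin{proof}
We first find a metric $g$ and a nowhere vanishing spinor $\psi$ that is full outside a finite set $Z$ and harmonic near $Z$. For $n=3$, any nowhere vanishing spinor will do, with $Z=\emptyset$.

For $n=4$, take $\psi^+$ and $\psi^-$ with non-degenerate zeros and no common zero. Let $Z$ be the set of all these zeros, and make $g$ flat near $Z$. Near a zero of $\psi^+$, deform $\psi^-$ to a constant $\phi\neq0$. The spinors $\sum\lambda_kx^ke_k\cdot\phi$ with $\lambda=(1,1,-1,-1)$ and $\lambda=(1,1,1,-3)$ are harmonic, and have non-degenerate zeros of opposite index. So $\psi^+$ can be deformed locally to one of them without creating zeros. The zeros of $\psi^-$ are treated in the same way.

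The forms $\Omega_\mu(1,\psi)$ now satisfy the hypotheses of Lemma \ref{lem-gromov}. By \eqref{eq-omega}, there is a $\theta$, homotopic to the identity and equal to it near $Z$, for which all $\Omega_\mu(\theta,\psi)$ are exact. By \eqref{eq-div} and \eqref{eq-split}, $D_\theta\psi=-B\psi$ for a smooth three-form $B$. Thus $\GG(\theta,B,\psi,0)=0$.

As in Lemma \ref{lem-good}, it remains to show that no non-zero functional annihilates the images of all smooth variations. Write such a functional as a spinor $\phi$ together with forms $h^\mu\in\operatorname{span}(h_l)$. Varying $\psi$ shows that $\phi$ is smooth. Varying $B$ gives $\phi=\sum u^\mu c_\mu\psi$ for smooth functions $u^\mu$. By \eqref{eq-div}, for every $\theta'$,
\[
\int((D_{\theta'}+B)\psi,\phi)\,\diff v_{g_{\theta'}}=-\frac12\sum_\mu\int\diff u^\mu\wedge\Omega_\mu(\theta',\psi).
\]
Differentiate at $\theta'=\theta$, where $(D_\theta+B)\psi=0$. The condition on variations of $\theta$ becomes
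\[
\sum_\mu\int\big(h^\mu-\tfrac12\diff u^\mu\big)\wedge\dot\Omega_\mu=0 .
\]
The forms $\dot\Omega_\mu$ can be chosen arbitrarily with support in $M\setminus Z$, so $\diff u^\mu=2h^\mu$. Hence $h^\mu=0$ and the $u^\mu$ are constant. Varying $s$ gives $\phi=0$.
\end{proof}

\subsection{Absorbing the three-form into the metric}

\begin{lemma}\label{lem-absorb}
In Lemma \ref{lem-relaxed} one can take $B(t)\equiv0$.
\end{lemma}

\begin{proof}
Restrict $t$ to a small ball. Then $B(t)$ is a finite sum of terms $f^2\diff x^1\wedge\diff x^2\wedge\diff x^3$, with $f=f(t,x)$ smooth and compactly supported in a chart. To see this, use a partition of unity consisting of squares, write each coefficient as a difference of positive functions, and permute the coordinates to absorb signs. It suffices to remove one term at a time.

Orthonormalize $(\diff x^k)$ with respect to $g_{\theta(t)}$ to get a coframe $(e^k)$ with $\diff x^1=\ell e^1$. The chosen term equals $\frac12\ell w^2e^1\wedge e^2\wedge e^3$ for a smooth compactly supported $w$. In a spin frame over $(e_k)$, with constant Clifford matrices $\gamma_k$,
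\begin{equation}\label{eq-dirac-frame}
D_\theta=\sum_k\gamma_k\big(\partial_{e_k}+\tfrac12\operatorname{div}e_k\big)-\frac14\Big(\sum_ke^k\wedge\diff e^k\Big)\cdot{} .
\end{equation}
Put $z=e^2+ie^3$ and $u=\Lambda^{-1/2}w$. Define a new coframe by
\[
\tilde e^2+i\tilde e^3=\tilde z=\sqrt{1+u^2}\,z+ue^{i\Lambda x^1}\bar z,\qquad \tilde e^k=e^k\quad(k\neq2,3),
\]
and define $\tilde\theta$ by $\tilde\theta\tilde e_k=\theta e_k$.

The volume form is unchanged, and $\tilde e_k-e_k=O(\Lambda^{-1/2})$. These differences are tangent to the level sets of $x^1$, so their divergences are also $O(\Lambda^{-1/2})$. Moreover,
\begin{align*}
\bar{\tilde z}\wedge\diff\tilde z-\bar z\wedge\diff z
&=iw^2\,z\wedge\diff x^1\wedge\bar z+O(\Lambda^{-1/2})\\
&=-2\ell w^2\,e^1\wedge e^2\wedge e^3+O(\Lambda^{-1/2}).
\end{align*}
Since $\Re(\bar z\wedge\diff z)=e^2\wedge\diff e^2+e^3\wedge\diff e^3$, formula \eqref{eq-dirac-frame} gives
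\[
D_{\tilde\theta}=D_\theta+\tfrac12\ell w^2(e^1\wedge e^2\wedge e^3)\cdot{}+O(\Lambda^{-1/2})
\]
as operators from $W^{1,p}$ to $L^p$, together with first derivatives in $t$. Clifford multiplication and the forms $\Omega_\mu$ involve no derivatives of $\theta$. So, if we replace $\theta$ by $\tilde\theta$ and delete the chosen term of $B$, the new map converges to the old one in $C^1$ as $\Lambda\to\infty$. The regular zero persists, and its spinor remains full at some point.
\end{proof}

\subsection{Adding the gauge field}\label{sub-gauge}

\begin{proof}[Proof of Proposition \ref{prop-low}]
Take the family from Lemma \ref{lem-absorb}, with regular zero $(t_0,\psi_0,0)$. Let $\Delta_t^{-1}$ be the Green operator of the Hodge Laplacian of $g_{\theta(t)}$ on one-forms. It depends smoothly on $t$, because the kernel has constant dimension. For $\epsilon>0$ and $q$ in the unit sphere $\Sph^2\subset\operatorname{Im}\Quat$, consider the system
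\begin{equation}\label{eq-perturbed}
(D_{\theta(t)}+q\,a\cdot{}+s)\psi=0,\qquad \int h_l\wedge\Omega_\mu=0,\qquad\text{where}\quad a=\epsilon\Delta_t^{-1}j_q(\psi).
\end{equation}
This is a $C^1$-small perturbation of $\GG=0$, uniformly in $q$. For fixed small $\epsilon$, it has a solution $(t,\psi,s)$ near $(t_0,\psi_0,0)$ that depends continuously on $q$.

The identity \eqref{eq-div} holds for $B=q\,a\cdot{}$ with $c=q$, and also with $c=\gamma$ if $n=4$. Integrating it shows that $s(q)\in\operatorname{Im}\Quat$ and $s(q)\perp q$. Thus $s$ is a continuous vector field on $\Sph^2$, and it vanishes at some $q$.

For this $q$, the current $j_q(\psi)$ is coclosed by \eqref{eq-div}, and hence coexact by \eqref{eq-perturbed}. Therefore $\diff^*\diff a=\epsilon j_q(\psi)$. The current is non-zero because $\psi$ is somewhere full, and $(a,\psi)$ is smooth by elliptic regularity. Choose a unit quaternion $v$ with $vqv^{-1}=i$. Then $(a,\sqrt\epsilon\,v\psi)$ solves \eqref{eq-dm} with $\rho\equiv1$.
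\end{proof}

\subsection{Irreducible connections}
The same family of metrics also gives non-abelian solutions.

\begin{proposition}\label{prop-irreducible}
Let $n\in\{3,4\}$, and let $\chi$ be the fundamental representation of $G=\SU(2)$. Then the pair in Theorem \ref{thm-main} can be chosen so that its connection has holonomy $\SU(2)$.
\end{proposition}

\begin{proof}
Identify $\g$ with $\operatorname{Im}\Quat$. We may take $c_1,c_2,c_3$ to be orthonormal, since a constant factor can be absorbed into the spinor. As modules over the Clifford algebra and $\g$, we have $\Sigma\otimes_\R\C\cong\Sigma\otimes_\C\C^2$. So a section $\psi$ of $\Sigma$ can be viewed as a twisted spinor, with $\JJ[\psi]=\sum_{\mu\leq3}j_{c_\mu}(\psi)\otimes c_\mu$.

For $b\in W^{2,p}(T^*M\otimes\g)$ and $\omega=\epsilon b$, consider, for the metric $g_{\theta(t)}$, the map
\[
(t,\psi,s,b)\mapsto\Big((D_\omega+s)\psi,\ \epsilon^{-1}\diff_\omega^*F_\omega+\diff\diff^*b-\JJ[\psi]\Big).
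\]
It is polynomial in $\epsilon$. At $\epsilon=0$ its second component is $\Delta_tb-\JJ[\psi]$, and it vanishes at $(t_0,\psi_0,0,\Delta_{t_0}^{-1}\JJ[\psi_0])$.

This zero is regular. Variations of $b$ fill the orthogonal complement of the harmonic forms. The pairing of the second component with a $g_{\theta(t_0)}$-harmonic form $h$ is $\int\langle\diff^*b,\diff^*h\rangle-\int\langle\JJ[\psi],h\rangle$. Its first term vanishes to second order at the zero. Its second term is a combination of components of $\GG$, as we may take the $h_l$ to be $g_{\theta(t_0)}$-harmonic; by \eqref{eq-div}, changing the $h_l$ by exact forms does not affect regularity. So Lemma \ref{lem-absorb} gives surjectivity, and there are nearby zeros for small $\epsilon>0$.

At such a zero, $s\in\g$ as before. Put $f=\diff^*b$, which has mean zero. Apply $\diff_\omega^*$ to the second equation and use the twisted form of \eqref{eq-div}. This gives $\diff_\omega^*\diff f=2|\psi|^2s$. Testing with $s$ and with $f$ yields
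\[
|s|\leq C\epsilon\|\diff f\|_{L^2},\qquad \|\diff f\|_{L^2}\leq C\epsilon\|\diff f\|_{L^2}+C|s| .
\]
For small $\epsilon$ it follows that $s=0$ and $f=0$. Hence $(\omega,\sqrt\epsilon\,\psi)$ is a DYM pair, and it is smooth by elliptic regularity. At a point where $\psi$ is full, the values of $\diff_\omega^*F_\omega=\epsilon\JJ[\psi]$ span $\g$. They lie in the holonomy algebra, which is therefore all of $\g$.
\end{proof}

\end{document}
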